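\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PR}{{\bf NP}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rH}{{\rm H}^2}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bs}{{\bf s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nevanlinna--Pick interpolation for monogenic functions]{Bounded Fueter regular and monogenic functions: extremal functions, unique continuation, and the Nevanlinna--Pick interpolation problem}
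\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the Nevanlinna--Pick problem for Fueter regular self-mappings of the quaternionic unit ball and, more generally, for bounded monogenic functions on the unit ball of $\R^N$, $N\ge3$. We give criteria for the existence and for the uniqueness of a solution. When the solution is unique, it continues monogenically across the sphere outside a closed set of measure zero and has modulus one there. In the indeterminate case the solutions are described by Schur parameters, and the solutions with this boundary behavior are dense. The boundary uniqueness theorem behind the planar theory is false for $N\ge3$. We replace it by a new strong unique continuation theorem for harmonic functions, whose only boundary hypothesis is a sign condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb H$ be the skew field of quaternions $x=x_0+ix_1+jx_2+kx_3$. An $\mathbb H$-valued function is {\em Fueter regular} \cite{fueter} if it is annihilated by $\partial_0+i\partial_1+j\partial_2+k\partial_3$. This notion and its relatives in other dimensions can be handled together. Fix $N\ge3$, a finite dimensional real Euclidean space $V\neq\{0\}$, and linear maps $A_1,\ldots,A_N$ of $V$ into itself such that
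\begin{equation}
A_j^*A_k+A_k^*A_j=2\delta_{jk}I.
\label{1.1}
\end{equation}
\begin{definition}
A $V$-valued $C^1$ function $f$ on an open subset of $\R^N$ is {\em monogenic} if $Df:=\sum_jA_j\partial_jf=0$. We denote by $\cS$ the set of monogenic functions on the open unit ball $\B\subset\R^N$ with $|f|\le1$.
\end{definition}
If $V=\mathbb H$ and the $A_j$ are the left multiplications by $1,i,j,k$, then $\cS$ consists of the Fueter regular self-mappings of the quaternionic ball and the unimodular constants. Other choices give the Moisil--Teodorescu system and the monogenic functions of Clifford analysis \cite{bds,gm}.

\smallskip

The other main notion of quaternionic regularity is slice regularity. For slice regular self-mappings of the ball, Alpay, Bolotnikov, Colombo and Sabadini \cite{abcs} obtained a complete Nevanlinna--Pick theory. It rests on the fact that these mappings are the contractive multipliers of a Hardy space. The class $\cS$ offers no such structure: monogenicity is lost under pointwise products and under composition with M\"obius transformations, and even the Schwarz inequality $|f(x)|\le|x|$ fails \cite{cl}. A Schwarz lemma with a larger constant was proved by Yang and Qian \cite{yq}. Schur analysis in the Fueter setting has been developed for a different class, the multipliers with respect to the Cauchy--Kovalevskaya product \cite{asv}, and extremal problems for harmonic gradients have been studied in $L^p$ norms with $1<p<\infty$ \cite{ablp}. Recently Nguyen \cite{ng} estimated the best constant in a Schwarz inequality in $\R^3$. He asked for the boundary behavior of the extremal function and, more broadly, how far Schur analysis extends to monogenic functions.

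\smallskip

In this paper we study the following problem.

\medskip

$\PR$: {\em For distinct points $p_1,\ldots,p_n\in\B$ and vectors $s_1,\ldots,s_n\in V$, find $f\in\cS$ such that}
\begin{equation}
f(p_i)=s_i\quad\mbox{for}\quad i=1,\ldots,n.
\label{1.2}
\end{equation}
We call the problem {\em determinate} if it has exactly one solution and {\em indeterminate} if it has more than one. We take up the three questions that were answered in \cite{abcs} for slice regular functions: solvability, determinacy, and the description of all solutions.

\smallskip

Let $S=\partial\B$, let $\sigma$ be the surface measure, and let $\rH$ be the Hardy space of monogenic functions on $\B$. A {\em weight} is a measurable function $\omega$ on $S$ which lies between two positive constants and satisfies $\int\omega\,d\sigma=1$. Let $K_\omega$ be the reproducing kernel of $\rH$ for the norm $(\int|f|^2\omega\,d\sigma)^{1/2}$. The {\em Pick matrices} of the problem are
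\begin{equation}
{\bf P}_\omega=\left[K_\omega(p_i,p_j)-s_is_j^*\right]_{i,j=1}^n,
\label{1.3}
\end{equation}
where $s_is_j^*$ is the map $a\mapsto\langle a,s_j\rangle s_i$. In the Fueter case one may use instead the quaternionic matrices with entries $K_\omega(p_i,p_j)-s_i\bar s_j$.
\begin{theorem}
The problem $\PR$ is solvable if and only if ${\bf P}_\omega\ge0$ for every weight $\omega$.
\label{T:1.2}
\end{theorem}
Criteria of this form go back to Abrahamse \cite{ab} and to Cole, Lewis and Wermer \cite{clw}, and Theorem \ref{T:1.2} is a matter of convex duality. The substance of the paper lies in the other two questions. The functions defined next take the place of finite Blaschke products.
\begin{definition}
A function $f\in\cS$ is {\em of Blaschke type} if there is a closed set $\Sigma\subset S$ with $\sigma(\Sigma)=0$ such that $f$ extends monogenically to a neighborhood of $\overline\B\setminus\Sigma$ and $|f|=1$ on $S\setminus\Sigma$.
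\end{definition}
\begin{theorem}
For a solvable problem $\PR$ the following are equivalent:
\begin{enumerate}
\item The problem is determinate.
\item No solution satisfies $\sup_\B|f|<1$.
\item The infimum over all weights $\omega$ of the least eigenvalue of ${\bf P}_\omega$ is zero.
\end{enumerate}
In this case the solution is of Blaschke type.
\label{T:1.4}
\end{theorem}
\begin{theorem}
Let the problem $\PR$ be indeterminate.
\begin{enumerate}
\item If $p\in\B$ is not a node, the values at $p$ of all solutions form a compact, strictly convex set $\cD(p)\subset V$ with nonempty interior. Each boundary point of $\cD(p)$ is attained by exactly one solution, which is of Blaschke type.
\item The construction of Section 7 gives a bijection between the solutions and the sequences $\gamma_1,\gamma_2,\ldots$ in $V$ which either are infinite with all $|\gamma_m|<1$, or end with a term of modulus one, all earlier terms having modulus less than one.
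\item The finite sequences give solutions of Blaschke type. Every solution is a locally uniform limit of these.
\end{enumerate}
\label{T:1.5}
\end{theorem}
With no nodes at all, the last statement is the analog of Carath\'eodory's approximation theorem. Both theorems are deduced from the following one, which is our main result.
\begin{theorem}
Let $\ell$ be a nonzero real linear functional on the space of monogenic functions on $\B$, continuous with respect to locally uniform convergence. Then $\ell$ attains its maximum over $\cS$ at exactly one function, and this function is of Blaschke type.
\label{T:1.6}
\end{theorem}
Theorem \ref{T:1.6} also applies to problems involving derivatives. In Corollary \ref{C:7.2} we use it to answer Nguyen's question on the boundary behavior of the extremal function. Its analog in several complex variables is false: the functions $z_1+cz_2^2$ with $|c|\le\frac12$ all solve one extremal problem in the ball of $\mathbb C^2$.

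\smallskip

The classical proof in the disk \cite[Chapter IV]{gar} uses duality to find an analytic function $v$ such that every maximizer equals $v/|v|$ at the boundary points where $v\ne0$. It then appeals to the fact that $v$ cannot vanish on a boundary set of positive measure. For $N\ge3$ this fact is false, by the counterexamples of Wolff \cite{wolff} and of Bourgain and Wolff \cite{bw}. We show, however, that the dual function satisfies a sign condition on the sphere, and that this condition restores boundary uniqueness. Write $B^+_\rho=\{y\in\R^N:|y|<\rho,\ y_N>0\}$.
\begin{theorem}
Let $w\in W^{1,2}(B_1^+)$ be a $V$-valued harmonic function such that
\begin{equation}
\int_{B_1^+}\nabla w\cdot\nabla(\phi w)\le0\quad\mbox{for all nonnegative}\quad\phi\in C_c^\infty(\B).
\label{1.4}
\end{equation}
If $\int_{B_\rho^+}|w|^2=O(\rho^m)$ as $\rho\to0$ for every $m$, then $w\equiv0$.
\label{T:1.7}
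\end{theorem}
Condition \eqref{1.4} is the weak form of $\langle w,\partial_Nw\rangle\ge0$ on the flat boundary. It covers the Robin condition $\partial_Nw=aw$ with an arbitrary potential $a\ge0$. Earlier theorems for Robin problems and for the half-Laplacian \cite{ff,li,ru} allow either sign but restrict the size of the potential, over which we have no control. A sign condition on the boundary values themselves appears in the local Hopf lemma of Baouendi and Rothschild \cite{br}.
\begin{remark}
Our answers are less explicit than those in the disk or in \cite{abcs}. They involve a family of Pick matrices, and the parametrization is not linear fractional. The exceptional set $\Sigma$ cannot be dropped: already for three nodes it may contain a sphere of dimension $N-3$ (Example \ref{E:8.1}). We do not know whether its dimension can be larger.
\end{remark}

Section 2 contains background on monogenic functions. In Section 3 we construct the dual function and derive the sign condition. In Section 4 we prove Theorem \ref{T:1.7}, and in Section 5 we complete the proof of Theorem \ref{T:1.6}. Solvability of the problem $\PR$ is characterized in Section 6. Sections 7 and 8 treat the indeterminate and the determinate case.

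\section{Monogenic functions and the space $\rH$}

The facts in this section are standard; see \cite{bds,gm}. We put $d=N-1$, $\mu=(N-2)/2$, $r=|x|$ and $A(x)=\sum x_jA_j$. Integrals over $S$ are taken with respect to $\sigma$. By \eqref{1.1}, $A(x)^*A(x)=A(x)A(x)^*=r^2I$, and $\overline D=\sum A_j^*\partial_j$ satisfies $\overline DD=\Delta$. Hence monogenic functions are harmonic, and $\cS$ is compact under locally uniform convergence.

\subsection{The spherical Dirac operator}
For $j\ne k$ the map $J_{jk}=A_j^*A_k$ is orthogonal and skew-symmetric. Let
$$
L_{jk}=x_j\partial_k-x_k\partial_j,\qquad\Gamma=-\sum_{j<k}J_{jk}L_{jk}.
$$
The operator $\Gamma$ acts on $V$-valued functions on $S$ and is symmetric. Since $J_{jk}$ is skew-symmetric, we have the pointwise identity
\begin{equation}
\langle\Gamma(\lambda f),f\rangle=\lambda\langle\Gamma f,f\rangle\quad\mbox{for real valued }\lambda.
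\label{2.1}
\end{equation}
From \eqref{1.1} we get
\begin{equation}
A(x)^*D=r\partial_r-\Gamma,\qquad\overline D\circ A(x)=N+r\partial_r+\Gamma.
\label{2.2}
\end{equation}
Thus $r^2\Delta=(r\partial_r+2\mu+\Gamma)(r\partial_r-\Gamma)$, and so
\begin{equation}
(\Gamma+\mu)^2=\mu^2-\Delta_S.
\label{2.3}
\end{equation}
On spherical harmonics of degree $l$, the only possible eigenvalues of $\Gamma$ are therefore $l$ and $-l-2\mu$.

Let $\rH\subset L^2(S)$ be the closed span of the eigenfunctions with nonnegative eigenvalues, let $P_+$ be the orthogonal projection onto it, and let $P_-=I-P_+$. By \eqref{2.2}, a function lies in $\rH$ if and only if its Poisson integral is monogenic in $\B$, and we identify the two. In particular $\cS\subset\rH$. Similarly, if $P_+h=0$, then the exterior Poisson integral $\cP^eh$, that is, the harmonic extension to $|x|>1$ vanishing at infinity, is monogenic.

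Let $\cP_r$ and $\Lambda$ be the operators which multiply spherical harmonics of degree $l$ by $r^l$ and by $l$, respectively. For $r<1$, the operator $\cP_r$ is an average against the Poisson kernel. On $\rH$ we have $\Gamma=\Lambda$.

\subsection{Symmetries, polynomials and functionals}
A computation with \eqref{1.1} gives $D(L_{jk}+\frac12J_{jk})=(L_{jk}+\frac12A_jA_k^*)D$. Hence, if $O_t$ is the rotation through the angle $t$ in the $(x_j,x_k)$-plane, the orthogonal operators
\begin{equation}
U_tf(x)=e^{tJ_{jk}/2}f(O_tx)
\label{2.4}
\end{equation}
preserve $\cS$ and $\rH$ and commute with $P_+$.
\begin{lemma}
Arbitrary values at finitely many distinct points can be interpolated by a monogenic polynomial.
\label{L:2.1}
\end{lemma}
\begin{proof}
For orthonormal $\xi,\eta\in\R^N$, the map $J=A(\xi)^*A(\eta)$ is an orthogonal complex structure on $V$, and $A(\xi)+A(\eta)J=0$. So every polynomial in
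\begin{equation}
\zeta(x)=\langle x,\xi\rangle+J\langle x,\eta\rangle
\label{2.5}
\end{equation}
with coefficients in $V$ is monogenic. Choose $\xi$ so that $\langle\cdot,\xi\rangle$ separates the points, and use Lagrange interpolation.
\end{proof}
\begin{lemma}
If $\ell$ is as in Theorem \ref{T:1.6}, there is a function $g\not\equiv0$, monogenic in a neighborhood of $\overline\B$, such that $\ell(f)=\int_S\langle f,g\rangle$ for all $f\in\rH$.
\label{L:2.2}
\end{lemma}
\begin{proof}
We have $|\ell(f)|\le C\max_{|x|\le\rho}|f|$ for some $\rho<1$. So $\ell$ is represented on $\rH$ by some $g\in\rH$, and the component of $g$ of degree $l$ has norm $O(l^N\rho^l)$. The homogeneous expansion of $g$ thus converges for $|x|<1/\rho$. Monogenic polynomials are dense among monogenic functions on $\B$, so $g\not\equiv0$.
\end{proof}

\section{The dual function and the sign condition}

In Sections 3--5 we fix $\ell$ and $g$ as in Lemma \ref{L:2.2}. We also fix $R>1$ such that $g$ is monogenic near $\{|x|\le R\}$, and we put $\Omega=\{1<|x|<R\}$.
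\begin{proposition}
There is $v\in L^2(S)$ with the following properties:
\begin{enumerate}
\item $P_+v=g$ and $\max_\cS\ell=\int_S|v|$.
\item The function $w=g+\cP^e(v-g)$ is monogenic in $\Omega$, belongs to $W^{1,2}(\Omega)$, has trace $v$ on $S$, and satisfies
\begin{equation}
\int_\Omega\nabla w\cdot\nabla(\phi w)\le0\quad\mbox{for all nonnegative}\quad\phi\in C_c^\infty(\{|x|<R\}).
\label{3.1}
\end{equation}
\end{enumerate}
\label{P:3.1}
\end{proposition}
Formally, $v=\lambda f$ with $f$ a maximizer and $\lambda\ge0$. Then \eqref{2.1} gives $\langle\partial_rw,w\rangle=\lambda^2\langle\partial_rf,f\rangle$ on $S$, and this is nonnegative because $|f|$ is maximal wherever $\lambda>0$. Since $f$ is merely bounded, we argue by penalization.
\begin{proof}
For $\eps>0$ let $\lambda_\eps(t)=\eps+\eps^{-1}(1-1/t)_+$. This function is bounded, Lipschitz and nondecreasing on $[0,\infty)$. Define convex $C^1$ functions on $V$ by
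$$
\Phi_\eps(a)=\int_0^{|a|}t\lambda_\eps(t)\,dt,\qquad\Psi_\eps(a)=\int_0^{|a|}t\lambda_\eps(t)^2\,dt.
$$
Since $\Phi_\eps(a)-\frac\eps2|a|^2$ is convex, the functional $\int_S\Phi_\eps(f)-\ell(f)$ has a unique minimizer $f_\eps\in\rH$. Its Euler equation is
\begin{equation}
P_+v_\eps=g,\quad\mbox{where}\quad v_\eps=\lambda_\eps(|f_\eps|)f_\eps.
\label{3.2}
\end{equation}

{\em Step 1: regularity.} The operators \eqref{2.4} commute with $P_+$ and with the map $f\mapsto\lambda_\eps(|f|)f$. By the uniform convexity of $\Phi_\eps$ and by \eqref{3.2},
$$
\eps\|U_tf_\eps-f_\eps\|^2\le\int_S\langle U_tv_\eps-v_\eps,U_tf_\eps-f_\eps\rangle=\int_S\langle U_tg-g,U_tf_\eps-f_\eps\rangle.
$$
So $\|U_tf_\eps-f_\eps\|\le C|t|/\eps$, whence $L_{jk}f_\eps\in L^2(S)$ for all $j,k$. Thus $f_\eps$, $\lambda_\eps(|f_\eps|)$ and $v_\eps$ belong to $W^{1,2}(S)$, and by \eqref{2.1},
\begin{equation}
\langle\Gamma v_\eps,v_\eps\rangle=\lambda_\eps(|f_\eps|)^2\langle\Gamma f_\eps,f_\eps\rangle=\langle\Lambda f_\eps,\nabla\Psi_\eps(f_\eps)\rangle\quad\mbox{a.e.}
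\label{3.3}
\end{equation}

{\em Step 2: the sign.} As in \cite{cc}, convexity and Jensen's inequality give
$$
\langle f_\eps-\cP_rf_\eps,\nabla\Psi_\eps(f_\eps)\rangle\ge\Psi_\eps(f_\eps)-\Psi_\eps(\cP_rf_\eps)\ge\Psi_\eps(f_\eps)-\cP_r\Psi_\eps(f_\eps).
$$
We integrate against a smooth $\phi\ge0$, divide by $1-r$ and let $r\to1$. By \eqref{3.3},
\begin{equation}
\int_S\phi\langle\Gamma v_\eps,v_\eps\rangle\ge\int_S\Psi_\eps(f_\eps)\,\Lambda\phi.
\label{3.4}
\end{equation}
The function $w_\eps=g+\cP^e(v_\eps-g)$ is monogenic in $\Omega$, and $\partial_rw_\eps=\Gamma v_\eps$ on $S$. So
\begin{equation}
\int_\Omega\nabla w_\eps\cdot\nabla\psi=-\int_S\langle\Gamma v_\eps,\psi\rangle
\label{3.5}
\end{equation}
for all $\psi\in W^{1,2}(\Omega)$ vanishing near $|x|=R$.

{\em Step 3: the limit.} For $\phi=1$, inequality \eqref{3.4} reads
$$
-\int_S\langle\Gamma P_-v_\eps,P_-v_\eps\rangle\le\int_S\langle\Gamma g,g\rangle.
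$$
The left side is the Dirichlet integral of $\cP^eP_-v_\eps$, and it dominates $\|P_-v_\eps\|^2$. So $w_\eps$ is bounded in $W^{1,2}(\Omega)$. Along a sequence $\eps\to0$ we have $w_\eps\to w$ weakly in $W^{1,2}(\Omega)$ and strongly in $L^2(\Omega)$, and $v_\eps\to v$ strongly in $L^2(S)$. Clearly $P_+v=g$ and $w=g+\cP^e(v-g)$.

The definition of $\lambda_\eps$ gives
\begin{gather*}
|f_\eps|\le1+\eps|v_\eps|,\qquad\langle f_\eps,v_\eps\rangle\ge|v_\eps|-\eps,\\
\Psi_\eps(f_\eps)\le\eps^2+(1-1/|f_\eps|)_+|v_\eps|^2\le\eps^2+\min(1,\eps|v_\eps|)\,|v_\eps|^2.
\end{gather*}
By the first two inequalities, a weak limit point $f$ of $f_\eps$ lies in $\cS$ and satisfies $\ell(f)\ge\int|v|$. On the other hand, $\ell(h)=\int\langle h,v\rangle\le\int|v|$ for all $h\in\cS$. This proves (1). The functions $|v_\eps|^2$ are uniformly integrable, so the third inequality gives $\int\Psi_\eps(f_\eps)\to0$. Now \eqref{3.1} follows from \eqref{3.4}, from \eqref{3.5} with $\psi=\phi w_\eps$, and from the weak lower semicontinuity of $\int\phi|\nabla w_\eps|^2$.
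\end{proof}
Passing to the limit in \eqref{3.5}, we also obtain
\begin{equation}
\int_\Omega\nabla w\cdot\nabla\psi=-\int_S\langle v,\Gamma\psi\rangle\quad\mbox{for}\quad\psi\in C_c^\infty(\{|x|<R\}).
\label{3.6}
\end{equation}

\section{Unique continuation from the boundary}

\subsection{A Carleman inequality}
Let $S_+=\{\theta\in S:\theta_N>0\}$ and $Z=\R\times S_+$. For an {\em integer} $k\ge1$ put
$$
\tau=k+\mu,\qquad{\mathcal L}_\tau=-(\partial_t-\tau)^2-\Delta_S+\mu^2,
$$
and for $U\in W^{1,2}(Z)$ put
$$
\cE(U)=\int_Z\left(|\nabla U|^2+\mu^2|U|^2\right),\qquad Q_\tau(U)=\cE(U)-\tau^2\int_Z|U|^2.
$$
Carleman inequalities usually avoid these resonant values of $\tau$. Here they are the values that make $Q_\tau$ positive on solutions. No boundary condition is imposed in the next lemma.
\begin{lemma}
If $U\in W^{1,2}(Z)$ and ${\mathcal L}_\tau U=0$ in $Z$, then
$$
\int_Z|U(t+1,\theta)-U(t,\theta)|^2\le3\,Q_\tau(U).
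$$
\label{L:4.1}
\end{lemma}
\begin{proof}
We may assume that $U$ is scalar. We take the Fourier transform in $t$ and write $\nu=k-i\xi$. For almost every $\xi$, the function $W=\widehat U(\xi,\cdot)\in W^{1,2}(S_+)$ solves $-\Delta_SW=\nu(\nu+2\mu)W$. Let
$$
q(W)=\int_{S_+}\left(|\nabla W|^2-\nu(\nu+2\mu)|W|^2\right).
$$
Since $\nu(\nu+2\mu)=(\tau-i\xi)^2-\mu^2$, we have
\begin{equation}
Q_\tau(U)=\int_\R{\rm Re}\,q(W)\,d\xi,\qquad{\rm Im}\,q(W)=2\tau\xi\|W\|^2.
\label{4.1}
\end{equation}
It suffices to prove that $3\,{\rm Re}\,q(W)\ge|e^{i\xi}-1|^2\|W\|^2$. By conjugation we may assume that $\xi>0$.

Put $z=\theta_N$ and expand $W$ in spherical harmonics on the equator. The expansion is orthogonal for both integrals in $q$. So we may assume that $W=(1-z^2)^{l/2}G(z)Y$, where $Y$ is a normalized harmonic of degree $l$. Then
\begin{equation}
(1-z^2)G''-(2l+d)zG'=c_lG,\qquad c_l=(l-\nu)(l+\nu+2\mu)\ne0.
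\label{4.2}
\end{equation}
The exponents of this equation at $z=1$ are $0$ and $1-l-d/2$. Since $W$ is bounded near the pole, $G$ lies in the one-dimensional space of solutions analytic at $z=1$. Let $G_0$ span this space for $l=0$. Differentiating \eqref{4.2} turns it into the same equation with $l+1$ in place of $l$, and no nonzero solution is constant. So $G_l=G_0^{(l)}$ spans the space for each $l$, and we may take $G=G_l$.

By Green's formula, $q(W)=q_l:=-G_l'(0)\overline{G_l(0)}$. By \eqref{4.1}, $\beta_l:=\arg q_l$ lies in $(0,\pi)$. Equation \eqref{4.2} at $z=0$ gives $q_lq_{l+1}=c_l|G_l(0)G_l'(0)|^2$. Let $\alpha(x)=\arg(x+i\xi)\in(0,\pi)$, a decreasing function of $x\in\R$. Then
$$
\beta_l+\beta_{l+1}=\alpha(l-k)-\alpha(l+k+2\mu),
$$
because the two sides agree modulo $2\pi$ and lie in $(0,2\pi)$. In particular $\beta_l\to0$, and therefore
$$
\beta_l=a(l-k)-a(l+k+2\mu)\le a(l-k),\quad\mbox{where}\quad a(x)=\sum_{m=0}^\infty(-1)^m\alpha(x+m)>0.
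$$

We have $a(x)+a(x+1)=\alpha(x)$. For $x\ge0$ the convexity of $\alpha$ on $[0,\infty)$ gives $a(x)\ge a(x+1)$, so that
\begin{equation}
a(x+1)\le\tfrac12\alpha(x)\le a(x)\qquad(x\ge0).
\label{4.3}
\end{equation}
Moreover $\alpha(0)=\pi/2$ and $\alpha(x)+\alpha(-x)=\pi$. By induction, $a(x)+a(1-x)=\pi/2$ for every integer $x\le0$. This is where the integrality of $k$ is used. By \eqref{4.3} we get $a(l-k)\le\frac\pi2-\frac12\alpha(k+1-l)$ for $l\le k$, and $a(l-k)\le\pi/4$ for $l>k$. In both cases $\beta_l\le\frac\pi2-\frac12\alpha(k+1)$. Hence
$$
\cot\beta_l\ge\tan\frac{\alpha(k+1)}2=\frac{\xi}{k+1+|k+1+i\xi|}\ge\frac{\xi}{k(4+\xi)}.
$$
By \eqref{4.1}, ${\rm Re}\,q(W)\ge\frac{2\xi^2}{4+\xi}\|W\|^2$. Finally, $|e^{i\xi}-1|^2\le\min(\xi^2,4)\le\frac{6\xi^2}{4+\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1.7}]
Put $u(t,\theta)=e^{-\mu t}w(e^{-t-2}\theta)$ for $t>-2$. Then $-u_{tt}-\Delta_Su+\mu^2u=0$, and $e^{ct}u$ is square integrable for every $c$. Condition \eqref{1.4} for radial $\phi=\eta^2$ becomes
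\begin{equation}
\cE(\eta u)\le\int_Z\eta'(t)^2|u|^2,\qquad\eta\in C_c^\infty(-2,\infty).
\label{4.4}
\end{equation}
Fix a smooth $\chi$ with $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge0$. By truncation and Fatou's lemma, \eqref{4.4} also holds for $\eta=e^{ct}\chi$. Let
$$
U=e^{\tau t}\chi u,\qquad X=\|e^{-t/2}U\|_{L^2(Z)}<\infty.
$$
The constants $C$ below do not depend on $k$. Taking $c=\tau$ and $c=\tau-\frac12$ in \eqref{4.4}, and noting that $\chi'$ is supported in $[-1,0]$, we obtain
\begin{equation}
Q_\tau(U)\le C\tau,\qquad\int_Ze^{-t}\left(|\nabla U|^2+\tau^2|U|^2\right)\le C\tau^2(1+X)^2.
\label{4.5}
\end{equation}

The function $F={\mathcal L}_\tau U=-e^{\tau t}(\chi''u+2\chi'u_t)$ is supported in $-1\le t\le0$, and $\|F\|_{L^2}\le C$. Extend it to $\R\times S$ by $F(t,-\theta)=(-1)^{k+1}F(t,\theta)$. The extension contains no spherical harmonics of degree $k$. On harmonics of degree $j\ne k$, the operator ${\mathcal L}_\tau$ has the symbol $(j-k+i\xi)(j+k+2\mu-i\xi)$. In the strip $|{\rm Im}\,\xi|\le\frac12$ its modulus is at least $C^{-1}(j+\tau+|\xi|)$. Dividing $\widehat F$ by the symbol and shifting the line of integration to ${\rm Im}\,\xi=\pm\frac12$, we find $U_0$ with
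\begin{equation}
{\mathcal L}_\tau U_0=F,\qquad\int_{\R\times S}e^{|t|}\left(|\nabla U_0|^2+\tau^2|U_0|^2\right)\le C.
\label{4.6}
\end{equation}
By \eqref{4.5}, \eqref{4.6} and the Cauchy--Schwarz inequality, $Q_\tau(U-U_0)\le C\tau(1+X)$. Lemma \ref{L:4.1} applies to $U-U_0$, and together with \eqref{4.6} it gives
$$
\|U-U(\cdot-1)\|^2_{L^2(Z)}\le C\tau(1+X).
$$
Since $U=0$ for $t\le-1$, the triangle inequality gives
$$
X\le e^{1/2}\|U-U(\cdot-1)\|_{L^2(Z)}+e^{-1/2}X.
$$
Hence $X^2\le C\tau(1+X)$, and $X\le C\tau$. In particular $\int_{t>0}e^{(2\tau-1)t}|u|^2\le C\tau^2$. Letting $k\to\infty$ we see that $u=0$ for $t>0$. So $w\equiv0$ by analyticity.
\end{proof}

\subsection{The zero set of the dual function}
We return to the functions $v$ and $w$ of Proposition \ref{P:3.1}. The passage from a zero set of positive measure to a zero of infinite order is a familiar device; compare \cite{fg}.
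\begin{proposition}
We have $v\ne0$ almost everywhere on $S$. Consequently $\ell$ has only one maximizer $f$ in $\cS$, and $f=v/|v|$ almost everywhere on $S$.
\label{P:4.2}
\end{proposition}
\begin{proof}
Since $P_+v=g\not\equiv0$, the function $w$ vanishes on no open subset of $\Omega$. Suppose that $x_0\in S$ is a point of density of $\{v=0\}$. After a rotation of coordinates, which preserves \eqref{1.1}, we may assume that $x_0=(0,\ldots,0,1)$. Let $\Theta$ be a smooth local diffeomorphism with $\Theta(0)=x_0$ and $d\Theta(0)=I$ which takes $\{y_N>0\}$ into $\Omega$ and $\{y_N=0\}$ into $S$. Put $u=w\circ\Theta$ and $M(\rho)=\int_{B_\rho^+}|u|^2>0$.

We claim that $M(\rho)/M(3\rho)\to0$ as $\rho\to0$. If not, there are $\rho_j\to0$ such that the functions $u(\rho_jy)$, normalized in $L^2(B_1^+)$, are bounded in $L^2(B_3^+)$. By \eqref{3.1} we have the Caccioppoli inequality $\int|\nabla(\eta w)|^2\le\int|\nabla\eta|^2|w|^2$, so they are bounded in $W^{1,2}(B_2^+)$. A subsequence converges weakly in this space, and strongly in $L^2$ together with the traces. The limit $u_\infty$ has norm one in $L^2(B_1^+)$ and satisfies $Du_\infty=0$. Its trace on the flat boundary is zero, because $x_0$ is a point of density. The extension of $u_\infty$ by zero is then a weak solution of $Du=0$ in the whole ball, hence analytic, hence zero. This contradiction proves the claim. It follows that $M(\rho)=O(\rho^m)$ for every $m$.

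Now apply the Kelvin transform $w\mapsto\widetilde w$ with pole $-x_0$. It turns the exterior of $\B$ into a half-space, and it preserves harmonicity and vanishing of infinite order. Let $h=|x+x_0|^{2-N}$, so that $\partial_rh=-\mu h$ on $S$. For $\psi\in W^{1,2}(\Omega)$ supported near $x_0$,
$$
\int\nabla\widetilde w\cdot\nabla\widetilde\psi=\int_\Omega h^2\,\nabla\frac wh\cdot\nabla\frac\psi h=\int_\Omega\nabla w\cdot\nabla\psi-\mu\int_S\langle w,\psi\rangle.
$$
For $\psi=\phi w$ with $\phi\ge0$ this is nonpositive by \eqref{3.1}. Theorem \ref{T:1.7} shows that $w$ vanishes near $x_0$, a contradiction.

Finally, any maximizer $f\in\cS$ satisfies $\int\langle f,v\rangle=\int|v|$, which forces $f=v/|v|$.
\end{proof}

\section{Continuation of extremal functions across the sphere}

Let $f=v/|v|$ be the maximizer. We prove that $v$ is regular near almost every point by an excess decay argument, in the spirit of partial regularity theory \cite{gi}.

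We use the standard calculus of pseudodifferential operators on $S$; see \cite{st}. An operator $T$ of order zero is bounded on $L^2$, is of weak type $(1,1)$, and has a kernel with $|\nabla_x^mT(x,y)|\le C_m|x-y|^{-d-m}$ off the diagonal. If $T$ is elliptic, it is invertible modulo smoothing operators. By \eqref{2.3},
$$
P_\pm=\tfrac12\left(I\pm(\Gamma+\mu)(\mu^2-\Delta_S)^{-1/2}\right).
$$
These operators have order zero. Their principal symbols $p_\pm$ are complementary orthogonal projections of $V\otimes\mathbb C$, of the form $\frac12(I\pm iJ)$ with $J$ real and skew-symmetric. Hence
\begin{equation}
\langle p_-e,e\rangle=\tfrac12\quad\mbox{for every unit vector}\quad e\in V.
\label{5.1}
\end{equation}

Let $b$ range over a compact set ${\mathcal K}\subset V\setminus\{0\}$. All constants below are uniform in $b$. Put $e=b/|b|$, let $\pi_e$ be the orthogonal projection onto $\R e$, and let
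$$
\cR_b=(I-\pi_e)v-|b|(f-e).
$$
By Taylor's formula for $a\mapsto a/|a|$ where $|v-b|\le|b|/2$, and trivially elsewhere,
\begin{equation}
|f-e|\le C|v-b|,\qquad|\cR_b|\le C|v-b|^2.
\label{5.2}
\end{equation}
Since $f-e\in\rH$ and $P_+v=g$, we have $(I-P_-\pi_e)v=g+P_-\cR_b$. By \eqref{5.1}, $\det(I-p_-\pi_e)=\frac12$, so the operator on the left is elliptic. Thus
\begin{equation}
v=h_b+T_b\cR_b,
\label{5.3}
\end{equation}
where $h_b$ is bounded in $C^\infty(S)$ and $T_b$ is a bounded family of operators of order zero.

For $x\in S$ and small $\rho>0$, let $S_\rho(x)=\{y\in S:|y-x|<\rho\}$ and
$$
\kappa_\rho(x,y)=\frac{\rho}{(\rho+|x-y|)^{d+1}},\qquad E(x,\rho,b)=\rho+\int_S|v-b|^2\kappa_\rho(x,\cdot).
$$
\begin{lemma}
There are $\vartheta\in(0,1)$, $\eps_0>0$ and $C$ with the following property. If $b\in{\mathcal K}$ and $E=E(x,\rho,b)\le\eps_0$, then there is $b'\in V$ with
$$
|b'-b|\le CE^{1/2},\qquad E(x,\vartheta\rho,b')\le E/2.
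$$
\label{L:5.1}
\end{lemma}
\begin{proof}
Let $\eta$ be a standard cutoff equal to $1$ on the ball $B(x,\rho)$ and supported in $B(x,2\rho)$, and let $\phi=\eta^2$. By \eqref{2.1}, $\Gamma(\phi b)$ is pointwise orthogonal to $e$. Using \eqref{3.1} and \eqref{3.6}, and then the facts that $\Gamma=\Lambda$ on $\rH$ and $\langle f-e,e\rangle=-\frac12|f-e|^2$, we get
\begin{align*}
\int_\Omega\nabla w\cdot\nabla(\phi(w-b))&\le\int_S\langle(I-\pi_e)v,\Gamma(\phi b)\rangle\\
&=\int_S\langle\cR_b,\Gamma(\phi b)\rangle-\frac{|b|^2}2\int_S|f-e|^2\Lambda\phi.
\end{align*}
The operator $\Lambda$ has order one and kernel $O(|x-y|^{-d-1})$, so $|\Gamma(\phi b)|+|\Lambda\phi|\le C\rho^{d-1}\kappa_\rho(x,\cdot)$. By \eqref{5.2} the last line is at most $C\rho^{d-1}E$.

Next, $w-b-\cP^e(v-b)=g-b-\cP^e(g-b)$ is smooth and vanishes on $S$. So $|w-b|^2\le2\cP^e(|v-b|^2)+C\rho^2$ on $\Omega\cap B(x,2\rho)$. The integral over this set of the exterior Poisson kernel with pole $y$ is at most $C\rho^{d+1}\kappa_\rho(x,y)$. Hence $\int_\Omega|\nabla\eta|^2|w-b|^2\le C\rho^{d-1}E$. Adding the two estimates gives $\int_\Omega|\nabla(\eta(w-b))|^2\le C\rho^{d-1}E$. By the Sobolev trace inequality,
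\begin{equation}
\Big(\rho^{-d}\int_{S_\rho(x)}|v-b|^q\Big)^{2/q}\le CE,\qquad q=\frac{2d}{d-1}.
\label{5.4}
\end{equation}

Write $\cR_b=\cR'+\cR''$, where $\cR'$ is the part of $\cR_b$ on $S_{2\rho}(x)$. By the kernel bounds, $h_b+T_b\cR''$ has gradient at most $CE/\rho$ on $S_\rho(x)$. Let $b'$ be its value at $x$. Since $\|\cR'\|_{L^1}\le C\rho^dE$, the set where $|T_b\cR'|>E^{3/4}$ has measure at most $C\rho^dE^{1/4}$. On the rest of $S_\rho(x)$ we have $|v-b'|\le CE^{3/4}$ by \eqref{5.3}. For small $\eps_0$ this is at least half of $S_\rho(x)$, so \eqref{5.4} gives $|b'-b|\le CE^{1/2}$. Then \eqref{5.4} also holds with $b'$ in place of $b$, and H\"older's inequality on the exceptional set gives
$$
\rho^{-d}\int_{S_\rho(x)}|v-b'|^2\le CE^{3/2}+CE^{1+1/(4d)}.
$$
Outside $S_\rho(x)$ we have $\kappa_{\vartheta\rho}\le C\vartheta\kappa_\rho$. Therefore
$$
E(x,\vartheta\rho,b')\le C\vartheta^{-d}E^{1+1/(4d)}+C\vartheta E.
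$$
Choose first $\vartheta$ and then $\eps_0$ small.
\end{proof}

We shall also use the classical theorem on analyticity at the boundary \cite[\S\S6.7--6.8]{mo}, \cite{kns}, in the following form. {\em Suppose that a solution of a first order elliptic system with analytic coefficients is of class $C^{1,\beta}$ up to an analytic piece of the boundary. Suppose that it satisfies there analytic, possibly nonlinear, boundary conditions of order zero whose linearization obeys the complementing condition. Then it is analytic up to that piece of the boundary.}

\begin{proof}[Proof of Theorem \ref{T:1.6}]
Uniqueness was shown in Proposition \ref{P:4.2}. By the same proposition, almost every $x_0\in S$ is an $L^2$ Lebesgue point of $v$ with $b_0=v(x_0)\ne0$. It suffices to continue $f$ across $S$ near such a point.

Let ${\mathcal K}=\{b:|b-b_0|\le|b_0|/2\}$. We have $E(x_0,\rho,b_0)\to0$ as $\rho\to0$. So we can fix $\rho$ such that $E(x,\rho,b_0)$ is as small as we wish for all $x$ near $x_0$. Lemma \ref{L:5.1} can then be iterated. It gives vectors $b_j=b_j(x)$, all in ${\mathcal K}$, with $E(x,\vartheta^j\rho,b_j)\le2^{-j}\eps_0$. By Campanato's characterization of H\"older spaces \cite{gi}, $v$ is of class $C^\alpha$ near $x_0$ for some $\alpha\in(0,1)$, with values in ${\mathcal K}$. We may take $\alpha$ irrational.

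Use \eqref{5.3} again, now with $b=v(x)$, so that $|\cR_b(y)|\le C|x-y|^{2\alpha}$ near $x$. Split $\cR_b$ as in Lemma \ref{L:5.1}, for any small $\rho$, and let $m\in\{1,2\}$ be the least integer above $2\alpha$. Then
$$
\|T_b\cR'\|^2_{L^2}\le C\rho^{d+4\alpha},\qquad|\nabla^m(h_b+T_b\cR'')|\le C\rho^{2\alpha-m}\quad\mbox{on}\quad S_\rho(x).
$$
Thus, in local coordinates, $v$ differs on $S_\rho(x)$ from a polynomial of degree $m-1$ by $O(\rho^{2\alpha})$ in quadratic mean. By Campanato's theorem the H\"older exponent doubles. After finitely many steps, $v$ and $f=v/|v|$ are of class $C^{1,\beta}$ near $x_0$ for some $\beta>0$. The harmonic functions $f$ and $w$ are then of class $C^{1,\beta}$ up to $S$ near $x_0$.

The functions $f$ and $w^*(x)=w(x/|x|^2)$ solve a first order elliptic system with analytic coefficients on the inner side of $S$. The boundary condition is $f=w^*/|w^*|$. We check the complementing condition at a point where $v=b$. By \eqref{2.2}, the decaying solutions of the frozen system with a given nonzero tangential frequency have boundary values $(a,c)$, where $a$ lies in the range of $p_+$ and $c$ in the range of $p_-$. The linearized boundary condition is $|b|a=(I-\pi_e)c$. Since $a\perp c$, it gives $|(I-\pi_e)c|^2=0$. So $a=0$ and $c\in\mathbb Ce$, and \eqref{5.1} forces $c=0$.

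Hence $f$ extends analytically to a neighborhood of $x_0$. The extension is monogenic by the identity theorem, and it has modulus one on $S$.
\end{proof}

\section{Characterization of solvable problems in terms of Pick matrices}

For $\bs=(s_1,\ldots,s_n)\in V^n$, let $\|\bs\|$ be the least supremum norm of a monogenic function on $\B$ satisfying \eqref{1.2}. It is finite by Lemma \ref{L:2.1}, it is attained by compactness, and it is a norm on $V^n$. The problem $\PR$ is solvable if and only if $\|\bs\|\le1$.
\begin{lemma}
If $\|\bs\|<1$, the problem $\PR$ is indeterminate. If $\|\bs\|=1$, it is determinate and its solution is of Blaschke type.
\label{L:6.1}
\end{lemma}
\begin{proof}
If $\|\bs\|<1$, we may add to a solution of least norm small multiples of a nonzero monogenic polynomial which vanishes at the nodes. If $\|\bs\|=1$, the Hahn--Banach theorem gives $c_1,\ldots,c_n\in V$ such that
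\begin{equation}
\sum_i\langle s_i,c_i\rangle=1,\qquad\ell(f):=\sum_i\langle f(p_i),c_i\rangle\le1\quad\mbox{for all}\quad f\in\cS.
\label{6.1}
\end{equation}
Every solution maximizes $\ell$ over $\cS$, and Theorem \ref{T:1.6} applies.
\end{proof}
The matrix ${\bf K}_\omega=[K_\omega(p_i,p_j)]$ is positive definite by Lemma \ref{L:2.1}. As in any reproducing kernel Hilbert space,
$$
m_\omega(\bs):=\langle{\bf K}_\omega^{-1}\bs,\bs\rangle=\min\Big\{\int_S|f|^2\omega:\ f\in\rH\mbox{ satisfies \eqref{1.2}}\Big\}.
$$
\begin{lemma}
For every $\bs\in V^n$ we have $\|\bs\|^2=\sup_\omega m_\omega(\bs)$.
\label{L:6.2}
\end{lemma}
\begin{proof}
Clearly $m_\omega(\bs)\le\|\bs\|^2$. For the converse let $\|\bs\|=1$, let $\ell$ be as in \eqref{6.1}, and let $v$ be given by Proposition \ref{P:3.1}, so that $\int|v|=1$. For $M>0$ put $\omega_M=\min(|v|,M)+1/M$. If $f\in\rH$ satisfies \eqref{1.2}, then
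$$
1=\Big(\int_S\langle f,v\rangle\Big)^2\le\int_S|f|^2\omega_M\int_S\frac{|v|^2}{\omega_M}\le\Big(1+\frac1M\int_S|v|^2\Big)\int_S|f|^2\omega_M.
$$
Since $\int\omega_M\to1$ as $M\to\infty$, the weights $\omega_M/\int\omega_M$ give the result.
\end{proof}
\begin{proof}[Proof of Theorem \ref{T:1.2}]
The matrix ${\bf P}_\omega={\bf K}_\omega-\bs\bs^*$ is positive semidefinite if and only if $m_\omega(\bs)\le1$. Apply Lemma \ref{L:6.2}.
\end{proof}

\section{The indeterminate case}

By Lemma \ref{L:6.1}, the problem is indeterminate exactly when $\|\bs\|<1$.
\begin{proof}[Proof of Theorem \ref{T:1.5}]
(1) Adjoin $p$ to the nodes. Then $\cD(p)=\{a\in V:\|(\bs,a)\|\le1\}$. The function $a\mapsto\|(\bs,a)\|$ is convex, tends to infinity with $|a|$, and has minimum $\|\bs\|<1$. So $\cD(p)$ is compact and convex, and its interior is the nonempty set where $\|(\bs,a)\|<1$. By Lemma \ref{L:6.1}, each boundary point is attained by exactly one solution, which is of Blaschke type.

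Let $f_1,f_2$ be solutions such that $\frac12(f_1(p)+f_2(p))$ is a boundary point. Then $|\frac12(f_1+f_2)|=1$ almost everywhere on $S$, whence $f_1=f_2$. So $\cD(p)$ is strictly convex.

(2) Extend the nodes to a sequence $p_1,p_2,\ldots$ of distinct points which is dense in $\B$. For a convex body $\cD\subset V$ with centroid $c$, define a homeomorphism $\Xi_\cD$ of the closed unit ball of $V$ onto $\cD$ by
$$
\Xi_\cD(te)=c+t\,e\cdot\max\{\rho:c+\rho e\in\cD\}\qquad(0\le t\le1,\ |e|=1).
$$
Suppose that $s_1,\ldots,s_{n+m-1}$ have been chosen and give an indeterminate problem. Let $\cD_m$ be the set of values of its solutions at $p_{n+m}$. The admissible next values are
\begin{equation}
s_{n+m}=\Xi_{\cD_m}(\gamma_m),\qquad|\gamma_m|\le1.
\label{7.1}
\end{equation}
If $|\gamma_m|<1$, the enlarged problem is indeterminate and we continue. If $|\gamma_m|=1$, it is determinate and we stop.

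Each solution $f$ determines a sequence $(\gamma_m)$ through $s_{n+m}=f(p_{n+m})$. Conversely, a sequence as in the theorem determines the values \eqref{7.1} recursively. If it is finite, exactly one solution takes these values. If it is infinite, the solution sets of the enlarged problems are nonempty, compact and nested. Their intersection is nonempty, and it is a single function because the nodes are dense.

(3) Finite sequences give functions of Blaschke type by (1). Suppose that $f$ has an infinite sequence $(\gamma_m)$. Let $f_m$ correspond to $\gamma_1,\ldots,\gamma_m,e$, where $|e|=1$. Then $f_m=f$ at $p_1,\ldots,p_{n+m}$, so $f_m\to f$ locally uniformly by the compactness of $\cS$.
\end{proof}

\subsection{Schwarz--Pick inequalities}
For one node, Theorem \ref{T:1.5} says that the values of $f(p)$ compatible with a given $f(p_1)$ of modulus less than one fill a strictly convex body, whose boundary is reached only by functions of Blaschke type. It follows that the failure of the Schwarz inequality found in \cite{cl} occurs at every point and in every dimension.
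\begin{corollary}
For each $p\in\B\setminus\{0\}$ there is $f\in\cS$ with $f(0)=0$ and $|f(p)|>|p|$.
\end{corollary}
\begin{proof}
Take $\xi=p/|p|$ in \eqref{2.5} and a unit vector $e\in V$. The function $\zeta e\in\cS$ vanishes at $0$ and equals $|p|e$ at $p$. Its modulus is less than one almost everywhere on $S$, so $|p|e$ is an interior point of $\cD(p)$.
\end{proof}
We turn to the derivative. Let $V=\mathbb H$, and let $D$ be either the Fueter operator on $\mathbb H$ or the operator $\partial_0+i\partial_1+j\partial_2$ on ${\mathcal A}={\rm span}_\R\{1,i,j\}$. In both cases the hypercomplex derivative of a monogenic function is $f'=\partial_0f$.
\begin{corollary}
There is a unique $f_*\in\cS$ which maximizes ${\rm Re}\,f'(0)$. It is odd and of Blaschke type, and $f_*(x)\in\R+\R x$ for all $x\in\B$. Every $f\in\cS$ satisfies
$$
|f'(0)|\le f_*'(0),
$$
with equality if and only if $f=f_*a$ for a unit quaternion $a$.
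\label{C:7.2}
\end{corollary}
\begin{proof}
Theorem \ref{T:1.6} gives $f_*$ and its boundary behavior. The class $\cS$ and the functional are invariant under $f\mapsto-f(-x)$. They are also invariant under $f\mapsto uf(u^{-1}xu)u^{-1}$ for every imaginary unit $u$ in $\mathbb H$ or in ${\mathcal A}$, respectively. By uniqueness $f_*$ is fixed by these maps. So $f_*$ is odd, and $f_*(x)$ commutes with $u$ whenever $x\in\R+\R u$. This gives $f_*(x)\in\R+\R x$, and in particular $f_*'(0)$ is real. The last assertion follows because $\cS$ is invariant under right multiplication by unit quaternions.
\end{proof}
In the three-dimensional case $f_*$ takes its values in ${\mathcal A}$ and vanishes at the origin. It is therefore the extremal function for the Schwarz constant studied in \cite{ng}. We do not obtain a closed form for that constant.

\section{The determinate case}

\begin{proof}[Proof of Theorem \ref{T:1.4}]
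Statement (2) says that $\|\bs\|=1$. Its equivalence with (1), and the last assertion of the theorem, are contained in Lemma \ref{L:6.1}.

We have $m_\omega({\bf a})\le\|{\bf a}\|^2\le C|{\bf a}|^2$ for all ${\bf a}\in V^n$, so ${\bf K}_\omega\ge C^{-1}I$ with $C$ independent of $\omega$. Also $\bs\bs^*\le m_\omega(\bs){\bf K}_\omega$. If $\|\bs\|<1$, then
$$
{\bf P}_\omega\ge(1-\|\bs\|^2){\bf K}_\omega\ge C^{-1}(1-\|\bs\|^2)I,
$$
and (3) fails.

If $\|\bs\|=1$, Lemma \ref{L:6.2} gives weights with $m_\omega(\bs)\to1$. The vectors ${\bf x}={\bf K}_\omega^{-1}\bs$ satisfy
$$
\langle{\bf P}_\omega{\bf x},{\bf x}\rangle=m_\omega(\bs)-m_\omega(\bs)^2\to0,\qquad|{\bf x}|\ge m_\omega(\bs)/|\bs|.
$$
Since all ${\bf P}_\omega$ are positive semidefinite, (3) holds.
\end{proof}
We close by showing that the solution of a determinate problem, unlike a finite Blaschke product, need not be continuous on the closed ball.
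\begin{example}
Let $J=J_{12}$, and let $O$ be the rotation through $2\pi/3$ in the $(x_1,x_2)$-plane. Take
$$
p_m=O^m(\tfrac12,0,\ldots,0),\qquad s_m=e^{2\pi mJ/3}a\qquad(m=1,2,3),
$$
with $a\in V$ scaled so that $\|\bs\|=1$. Let $f$ be the unique solution. By \eqref{2.4}, the function $-U_{2\pi/3}f(x)=e^{-2\pi J/3}f(Ox)$ belongs to $\cS$. It takes the same values at the nodes, so it equals $f$. Since $e^{-2\pi J/3}$ fixes no nonzero vector, $f$ vanishes on $\B\cap\{x_1=x_2=0\}$. But $|f|=1$ on a dense open subset of $S$. Hence $f$ has no limit at any point of the $(N-3)$-dimensional sphere $S\cap\{x_1=x_2=0\}$, and this sphere lies in $\Sigma$.
\label{E:8.1}
\end{example}

\begin{thebibliography}{99}

\bibitem{ab} M. B. Abrahamse, {\em The Pick interpolation theorem for finitely connected domains}, Michigan Math. J. {\bf 26} (1979), 195--203.

\bibitem{abcs} D. Alpay, V. Bolotnikov, F. Colombo and I. Sabadini, {\em Self-mappings of the quaternionic unit ball: multiplier properties, Schwarz--Pick inequality, and Nevanlinna--Pick interpolation problem}, arXiv:1308.2658.

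\bibitem{asv} D. Alpay, M. Shapiro and D. Volok, {\em Rational hyperholomorphic functions in $\R^4$}, J. Funct. Anal. {\bf 221} (2005), 122--149.

\bibitem{ablp} B. Atfeh, L. Baratchart, J. Leblond and J. R. Partington, {\em Bounded extremal and Cauchy--Laplace problems on the sphere and shell}, J. Fourier Anal. Appl. {\bf 16} (2010), 177--203.

\bibitem{br} M. S. Baouendi and L. P. Rothschild, {\em A local Hopf lemma and unique continuation for harmonic functions}, Internat. Math. Res. Notices (1993), no. 8, 245--251.

\bibitem{bw} J. Bourgain and T. Wolff, {\em A remark on gradients of harmonic functions in dimension $\ge3$}, Colloq. Math. {\bf 60/61} (1990), 253--260.

\bibitem{bds} F. Brackx, R. Delanghe and F. Sommen, {\em Clifford analysis}, Pitman, 1982.

\bibitem{clw} B. Cole, K. Lewis and J. Wermer, {\em Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. {\bf 107} (1992), 235--254.

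\bibitem{cl} C. Connell and M. Libine, {\em Schwarz lemma in quaternionic setting and $\mathbb C^4$}, arXiv:2611.02161.

\bibitem{cc} A. C\'ordoba and D. C\'ordoba, {\em A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. {\bf 249} (2004), 511--528.

\bibitem{ff} M. M. Fall and V. Felli, {\em Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations {\bf 39} (2014), 354--397.

\bibitem{fg} D. G. de Figueiredo and J.-P. Gossez, {\em Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations {\bf 17} (1992), 339--346.

\bibitem{fueter} R. Fueter, {\em Die Funktionentheorie der Differentialgleichungen $\Delta u=0$ und $\Delta\Delta u=0$ mit vier reellen Variablen}, Comment. Math. Helv. {\bf 7} (1934/35), 307--330.

\bibitem{gar} J. B. Garnett, {\em Bounded analytic functions}, Academic Press, 1981.

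\bibitem{gi} M. Giaquinta, {\em Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{gm} J. E. Gilbert and M. A. M. Murray, {\em Clifford algebras and Dirac operators in harmonic analysis}, Cambridge University Press, 1991.

\bibitem{kns} D. Kinderlehrer, L. Nirenberg and J. Spruck, {\em Regularity in elliptic free boundary problems I}, J. Analyse Math. {\bf 34} (1978), 86--119.

\bibitem{li} Z. Li, {\em Unique continuation for Robin problems with non-smooth potentials}, arXiv:2304.04342.

\bibitem{mo} C. B. Morrey, Jr., {\em Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{ng} H. M. Nguyen, {\em Estimates of the Schwarz constant for monogenic functions in $\R^3$}, arXiv:2611.16332.

\bibitem{ru} A. R\"uland, {\em Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations {\bf 40} (2015), 77--114.

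\bibitem{st} E. M. Stein, {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{wolff} T. Wolff, {\em Counterexamples with harmonic gradients in $\R^3$}, in: Essays on Fourier analysis in honor of Elias M. Stein, Princeton University Press, 1995, 321--384.

\bibitem{yq} Y. Yang and T. Qian, {\em Schwarz lemma in Euclidean spaces}, Complex Var. Elliptic Equ. {\bf 51} (2006), 653--659.

\end{thebibliography}

\end{document}
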